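\documentclass{amsart}
\usepackage[a4paper,total={6.5in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Algebraic Tangles, Adequate Knots, and Tails of Colored HOMFLY-PT Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the colored HOMFLY-PT polynomial has a tail for a class of links containing all positive links and all links with an alternating algebraic diagram. We also show that the adequate knot $10_{152}$, with the appropriate chirality, has no tail.
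\end{abstract}

\maketitle

\section{Introduction}

Dasbach and Lin \cite{DL} noticed that the extreme coefficients of the colored Jones polynomials of an alternating knot settle down as the color grows. The limiting series, called the tail, exists for alternating links by work of Garoufalidis and L\^e \cite{GL}, and for adequate links by work of Armond \cite{Ar}. Lee and van der Veen \cite{LV} found knots for which it does not exist.

Less is known in higher rank. Van der Veen \cite{vdV} obtained stability of the colored HOMFLY-PT polynomial for closures of positive braids. Yuasa \cite{Yu} obtained it for the one-row $\mathfrak{sl}_3$ polynomials of adequate links with antiparallel twist regions. Recently Berry, Guo, Higgins, Perez and Zaslow \cite{BGHPZ} proved that the HOMFLY-PT tail exists for knots admitting quivers of a special form, called class $\mathcal Q$, and that rational knots belong to this class. In their Section 7.4 they ask whether all adequate links have a tail, and whether a knot outside class $\mathcal Q$ can have one.

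In this paper we extend their existence theorem well beyond rational knots, and we answer both questions: the first negatively and the second positively.

\subsection{Tails}\label{sec:tails}

Let $S^n_L(a,q)\in\Z[a^{\pm1}]((q))$ be the reduced HOMFLY-PT invariant of an oriented link $L$ with every component colored by the $n$th symmetric power. Setting $a=q^N$ gives the one-row $\mathfrak{sl}_N$ invariant, and the positive trefoil has $S^1=a^2q^2-a^4+a^2q^{-2}$. Among the terms of $S^n_L$ of lowest degree in $q$, take the one of lowest degree in $a$, and divide $S^n_L$ by it. We say that $L$ \emph{has a tail} if, after this normalization, the coefficient of each power of $q$ is independent of $n$ for large $n$.

We write $\doteq$ for equality up to a factor $\pm a^iq^j$. If some $H_n\doteq S^n_L$ converge $q$-adically to a nonzero series $\Psi_L$, then $L$ has a tail, which is $\Psi_L$ up to a monomial.

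The antisymmetric invariant used in \cite{BGHPZ} is $P^n_K(a,q)=S^n_{-K}(a^{-1},q)$, where $-K$ is the mirror image. So their tail of $K$ is our tail of $-K$, with $a$ inverted.

\subsection{Alternating Algebraic Tangles}

Our tangles have four ends NW, NE, SW, SE. We write $T\cdot T'$ for stacking two tangles and $T*T'$ for gluing them side by side. The \emph{closure} joins NW to SW and NE to SE. Following \cite{SW}, an oriented tangle has type UP if its two bottom ends are both inputs or both outputs, type RI if this holds for its two left ends, and type OP otherwise.

An \emph{alternating algebraic tangle} is one built with $\cdot$ and $*$ from copies of the crossing whose overstrand joins SW to NE. We call its closure an \emph{alternating algebraic diagram}. These include all prime reduced alternating diagrams with series-parallel Tait graph, a family that is closed under mirror image. In particular they represent all rational links and all Montesinos links with an alternating standard diagram.

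\begin{definition}\label{def:A}
Start with an oriented diagram $D_0$ all of whose crossings are positive. Choose disjoint discs, each meeting $D_0$ in two vertical, oppositely oriented arcs that lie on different Seifert circles. Replace the contents of each disc by an alternating algebraic tangle of type OP. The resulting diagram is of \emph{class $\A$}.
\end{definition}

\subsection{Main Results}

\begin{theorem}\label{thm:main}
Every link with a diagram of class $\A$ has a tail $\Psi_L$, and $\Psi_L(q^2,q)$ is the tail of its colored Jones polynomial. This applies in particular to
\begin{enumerate}
\item every link with an alternating algebraic diagram, with any orientation;
\item every positive link.
\end{enumerate}
\end{theorem}

Corollary \ref{cor:formula} gives a formula for the tail in case (1). Proposition \ref{prop:3braid} treats alternating $3$-braids as well, so that every alternating knot with at most eight crossings has a tail. On the other hand, Armond's theorem does not extend to the HOMFLY-PT polynomial.

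\begin{theorem}\label{thm:no}
Let $p_1,\dots,p_4\ge2$. The closure of the braid $\sigma_1^{-p_1}\sigma_2^{-p_2}\sigma_1^{-p_3}\sigma_2^{-p_4}$ is adequate and has no tail, even along a subsequence of colors. For $(p_1,\dots,p_4)=(3,2,2,3)$ it is the knot $10_{152}$.
\end{theorem}

The new tails also behave differently from those of rational knots.

\begin{theorem}\label{thm:pretzel}
Let $K$ be the alternating pretzel knot $P(p_1,p_2,p_3,p_4)$ with negative crossings, where $p_i\ge2$ and exactly one $p_i$ is even. Then $K$ has a tail, but $-K$ is not of class $\mathcal Q$. Moreover, the lowest coefficient of $S^n_K(q^3,q)$ is $\pm(n+1)$.
\end{theorem}

Thus Yuasa's hypothesis on orientations cannot be dropped, even for alternating knots. We do not settle whether every alternating link has a HOMFLY-PT tail.

\subsection{Structure of the Paper}

Section \ref{sec:back} collects background, and Section \ref{sec:glue} derives gluing rules for colored tangles. In Section \ref{sec:exist} we define stable tangles and use Morton's inequality to show that inserting them in a positive diagram gives a link with a tail. In Section \ref{sec:stable} we prove that alternating algebraic tangles are stable, which completes the proof of Theorem \ref{thm:main}. Section \ref{sec:ex} contains the examples, including Theorems \ref{thm:no} and \ref{thm:pretzel}. Section \ref{sec:q} lists open questions.

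\section{Background}\label{sec:back}

\subsection{Quantum Algebra}

We write $a=q^N$ formally and put
\[
[x]=\frac{q^{-x}-q^x}{q^{-1}-q},\qquad (y)_r=\prod_{i=0}^{r-1}(1-yq^{2i}),\qquad \lambda=\frac qa,\qquad \mu=\frac{q^2}a .
\]
The balanced binomial coefficient is
\begin{equation}\label{eq:binom}
\qb xr=\frac{[x][x-1]\cdots[x-r+1]}{[r]!}=q^{-r(x-r)}\frac{(q^{2(x-r+1)})_r}{(q^2)_r},
\end{equation}
and $\binom nk_+=(q^2)_n/((q^2)_k(q^2)_{n-k})$. We will often use
\begin{equation}\label{eq:eta}
\eta_p=\qb{N+p-2}{p}=\mu^p\frac{(a^2q^{-2})_p}{(q^2)_p},\qquad
\zeta_r=\qb{N+r-3}{r}=(q\mu)^r\frac{(a^2q^{-4})_r}{(q^2)_r}.
\end{equation}

For an integer $h\ge0$ and $f\in\Q(a,q)$, let $\nu_h(f)$ be the order in $q$ of $f(q^h\alpha,q)$, where $\alpha$ is an indeterminate. This is a valuation, with $\nu_h(\lambda)=1-h$ and $\nu_h(\mu)=2-h$. The tail is a limit for $\nu_0$, while $\nu_2$ will show that the limit is nonzero. A statement about $\nu$ is meant for both $\nu_0$ and $\nu_2$, and a sequence \emph{converges} if it is Cauchy for both. We write $f\equiv g$ when $\nu_2(f-g)>0$.

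Let $R$ be the ring of polynomials in $a^2$ with coefficients in $\Q(q)\cap\Z[[q^2]]$. An element $f\in R$ has $\nu(f)\ge0$, and $f\equiv f(0,0)$.

\subsection{Skein Theory}

We use the framed HOMFLY-PT skein category over $\Q(a,q)$. A positive crossing satisfies $\sigma-\sigma^{-1}=q^{-1}-q$, a positive curl equals $a^{-1}$, and a circle equals $[N]$. The value of a closed diagram is written $\langle\,\cdot\,\rangle$, and the value of the closure of a tangle is written $\tr$. The facts in this subsection are standard; see \cite{AM,Br}.

Put $e=q^{-1}-\sigma=q-\sigma^{-1}$. Closing one strand of $e$ gives $[N-1]$. The symmetrizer, or \emph{clasp}, $f_n$ satisfies
\begin{equation}\label{eq:clasp}
f_n=\frac{\sum_{w\in S_n}q^{n(n-1)-\ell(w)}\sigma_w}{\sum_{w\in S_n}q^{2\ell(w)}},\qquad
f_{n+1}=f_n-\frac{[n]}{[n+1]}f_ne_nf_n,
\end{equation}
where $\sigma_w$ is the positive permutation braid. It is an idempotent and absorbs $\sigma^{\pm1}$ with a factor $q^{\mp1}$. Let $V_n$ be its image. A partition $\pi$, with contents $c$ and hook lengths $h$, labels a simple object $V_\pi$ of dimension
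\begin{equation}\label{eq:dim}
\Delta_\pi=\prod\frac{[N+c]}{[h]}=\lambda^{|\pi|}q^{2\sum(i-1)\pi_i}\prod\frac{1-a^2q^{2c}}{1-q^{2h}} .
\end{equation}
In particular $\Delta_n=\lambda^n(a^2)_n/(q^2)_n$. Closing $n-r$ strands of $f_n$ gives $(\Delta_n/\Delta_r)f_r$. For a diagram or tangle $D$, let $D_n$ be its $n$-cable with a clasp on every edge. Then $S^n_L\doteq\langle D_n\rangle/\Delta_n$.

We have $V_n\otimes V_n=\bigoplus_{i=0}^nV_{(2n-i,i)}$. The cabled positive crossing $\sigma_{n,n}$ acts on the $i$th summand by
\begin{equation}\label{eq:eig}
(-1)^iq^{-n^2+i(2n-i+1)}.
\end{equation}
For opposite orientations, let $E\colon V_p\otimes V_p^*\to V_{p-1}\otimes V_{p-1}^*$ cap off the two innermost strands, and let $F$ be the corresponding cup. Then $V_n\otimes V_n^*=\bigoplus_{j=0}^nU_j$, where $U_j$ is the kernel of $E$ on $V_j\otimes V_j^*$, embedded by $F^{n-j}$. The $U_j$ are pairwise nonisomorphic simple objects of dimension $d_j=\Delta_j^2-\Delta_{j-1}^2$, where $\Delta_{-1}=0$.

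\subsection{Morton's Inequality}

Let $\Gamma$ be a closed oriented diagram made of crossings and clasps. Suppose it has $c$ crossings, and $s$ Seifert circles once the clasps are deleted. Put $\|\Gamma\|=q^c\lambda^{-s}\langle\Gamma\rangle$.

\begin{lemma}\label{lem:morton}
We have $\|\Gamma\|\in R$. If all crossings are positive, then $\|\Gamma\|\equiv1$.
\end{lemma}

\begin{proof}
Suppose first that there are no clasps. The inequalities of Morton and Franks--Williams \cite{Mo,FW} say that $\langle\Gamma\rangle$ is an integer combination of terms $a^i(q^{-1}-q)^j$ with $|i|\le s$ and $j\le c-s$. Here $i$ has the parity of $s$ and $j$ has the parity of $c-s$. Hence $\|\Gamma\|\in R$. Its constant term can be computed at $a=q^2$, that is, from the Kauffman bracket. A positive diagram is adequate for its Seifert state, so only this state contributes to the lowest term \cite{LT}, and it contributes $1$.

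By \eqref{eq:clasp}, a clasp is a combination of the elements $q^{\ell(w)}\sigma_w$ with coefficients in $R$. The constant terms of these coefficients are $1$ for the longest $w$ and $0$ for all others. Inserting $\sigma_w$ does not change $s$, so the general case follows.
\end{proof}

\section{Gluing Rules}\label{sec:glue}

The formulas in this section are close relatives of known ones: see \cite{SW} for tangle addition with antisymmetric colors, \cite{Ka} for symmetric colors, and \cite{Ha1} for the case $N=2$. We derive them in the form that our estimates require.

We use the following elements, for $0\le k\le n$.
\begin{itemize}
\item For type OP, let $X_k=F^kE^k$. This is the planar diagram with four clasps and $k$ strands turning back at the top and at the bottom.
\item For type UP, consider the map from the Hecke algebra to the Temperley--Lieb algebra that sends $e$ to a turnback. It is injective on $\operatorname{End}(V_n\otimes V_n)$, because all summands have at most two rows. Let $W_k$ be the preimage of the diagram with four Jones--Wenzl projectors and $k$ turnbacks.
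\item For type RI, let $Z_k$ be $W_{n-k}$ rotated by a quarter turn.
\end{itemize}
A quarter turn exchanges $\cdot$ with $*$, $X_k$ with $X_{n-k}$, and $W_k$ with $Z_{n-k}$. The same symbols are used when all orientations are reversed. Yamada's expansion of a colored crossing in the Temperley--Lieb algebra (see \cite{Ha2}) reads
\begin{equation}\label{eq:cross}
\sigma_{n,n}=q^{-n^2}\sum_{k=0}^n(-1)^kq^{k^2}\binom nk_+W_k,\qquad
\sigma_{n,n}^{-1}=\sum_{k=0}^n(-1)^kq^{(n-k)^2}\binom nk_+W_k .
\end{equation}

\begin{lemma}\label{lem:X}
The element $X_k$ acts on $U_j$ by
\[
x_k(j)=\qb{n-j}{k}\qb{N+n+j-1}{k}\qb nk^{-2},
\]
and $X_k\cdot X_l=\sum_mC^m_{kl}X_m$, summed over $\max(k,l)\le m\le\min(k+l,n)$, where
\[
C^m_{kl}=\qb nm^2\qb nk^{-2}\qb nl^{-2}\qb mk\qb ml\qb{N+2n-m-1}{k+l-m}.
\]
With $a=q^2$, the same formulas hold for the $W_k$, with $V_{(n+j,n-j)}$ in place of $U_j$.
\end{lemma}

\begin{proof}
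Expand both clasps in $EF$ by the recursion in \eqref{eq:clasp}. One of the four terms contains two copies of $e$ joined along a closed loop. Write one copy as $q^{-1}-\sigma$ and the other as $q-\sigma^{-1}$. This shows that the pair equals a turnback plus $[N-2]$ times the identity. Therefore, on $V_p\otimes V_p^*$,
\[
[p+1]^2EF-[p]^2FE=[p+1]^2[N]-2[p][p+1][N-1]+[p]^2[N-2]=[N+2p].
\]
Define $\hat E=[p]^2E$ on $V_p\otimes V_p^*$. Then $-\hat E$ and $F$ satisfy the relations of $U_q(\mathfrak{sl}_2)$ in weight $-N-2p$. The usual commutation formula for divided powers becomes
\[
\hat E^{(k)}F^{(l)}=\sum_r\qb{N+2p+l-k+r-1}{r}F^{(l-r)}\hat E^{(k-r)}\qquad\text{on }V_p\otimes V_p^* .
\]
Also $\qb nk^2X_k=F^{(k)}\hat E^{(k)}$. Taking $p=j$ and $l=n-j$ on the kernel of $E$ gives the eigenvalue. Taking $p=n-l$ and $m=k+l-r$ gives the product. The same computation works in the Temperley--Lieb category with $N=2$.
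\end{proof}

Let $G_p$ be the element $Z_0$ in color $p$, so that $Z_k=F^kG_{n-k}E^k$. Let $\iota_j$ be the restriction of $G_j$ to $U_j$. Its target is the summand $U_j$ for the reversed orientation.

\begin{lemma}\label{lem:Z}
The element $Z_k$ acts on $U_j$ as $x_k(j)\,(\eta_{n-k}/\eta_j)\,\iota_j$. The composite of $\iota_j$ with its counterpart for the reversed orientation is the identity.
\end{lemma}

\begin{proof}
The first claim follows by iterating
\begin{equation}\label{eq:GF}
G_pF=\frac{[N+p-2]}{[p]}\,FG_{p-1}.
\end{equation}
To prove this, rotate both sides into $\operatorname{End}(V_p\otimes V_{p-1})$. The right side becomes a multiple of the projector onto $V_{(p,p-1)}$, and $FG_{p-1}$ contributes a factor independent of $a$. Up to a factor independent of $a$, the left side becomes the partial trace of the projector onto $V_{(p,p)}$. This partial trace is $\Delta_{(p,p)}/\Delta_{(p,p-1)}$ times the projector onto $V_{(p,p-1)}$. By \eqref{eq:dim}, we get $G_pF=\kappa\,[N+p-2]\,FG_{p-1}$ with $\kappa$ independent of $a$. At $N=2$ the two diagrams are isotopic, so $\kappa=1/[p]$.

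In color $j$, the elements $Z_k$ with $k\ge1$ vanish on $U_j$. So by \eqref{eq:cross}, $\iota_j$ is $(-1)^j$ times a cabled crossing, of either sign. The second claim is then a Reidemeister II move.
\end{proof}

\begin{proposition}\label{prop:rules}
With $m$ in the range of Lemma \ref{lem:X} and $0\le r\le n-m$, we have
\begin{align*}
X_k\cdot X_l&=\sum_mC^m_{kl}X_m, & Z_k\cdot X_l=X_l\cdot Z_k&=\sum_mC^m_{kl}\frac{\eta_{n-k}}{\eta_{n-m}}Z_m,\\
W_k\cdot W_l&=\sum_mC^m_{kl}\big|_{a=q^2}W_m, & Z_k\cdot Z_l&=\sum_{m,r}C^m_{kl}\frac{\eta_{n-k}\eta_{n-l}}{\eta_{n-m}^2}\zeta_rX_{m+r}.
\end{align*}
\end{proposition}

\begin{proof}
Compare both sides on each $U_j$, using Lemmas \ref{lem:X} and \ref{lem:Z}. Only the last formula needs more, namely
\[
x_m(j)\,(\eta_p/\eta_j)^2=\sum_r\zeta_rx_{m+r}(j),\qquad p=n-m\ge j.
\]
Write $[y]_r=[y][y+1]\cdots[y+r-1]$. After dividing by $x_m(j)$, this identity reads
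\[
\sum_r\frac{[N-2]_r\,[1-N-p-j]_r\,[j-p]_r}{[r]!\,[-p]_r\,[-p]_r}=\left(\frac{[N+j-1]_{p-j}}{[j+1]_{p-j}}\right)^2,
\]
which is the $q$-Pfaff--Saalsch\"utz sum \cite[(II.12)]{GR}.
\end{proof}

\section{Existence of the Tail}\label{sec:exist}

We rescale the three families by
\[
\tilde X_k=(q\mu)^kX_k,\qquad \tilde W_k=(q\mu)^kW_k,\qquad \tilde Z_k=q^kZ_k .
\]

\begin{definition}\label{def:stable}
An oriented tangle $T$ is \emph{stable} if $T_n\doteq\sum_{k=0}^nc_{n,k}B_k$, where $B_k$ is the rescaled family of its type, and
\begin{enumerate}
\item $\nu_2(c_{n,k})\ge0$ and $c_{n,0}\equiv1$;
\item $\nu_0(c_{n,k})$ is bounded below, uniformly in $n$ and $k$;
\item for each $k$, the sequence $c_{n,k}$ converges as $n\to\infty$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:network}
Let $D$ be obtained from a positive diagram $D_0$ as in Definition \ref{def:A}, using arbitrary stable tangles of type OP. Then its link $L$ admits a convergent sequence $H_n\doteq S^n_L$ with $H_n\equiv1$.
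\end{theorem}

The circle count in the proof is the one familiar from adequate diagrams \cite{LT,Ar}, with Lemma \ref{lem:morton} replacing the degree bound for the Kauffman bracket. Planar expansions of antiparallel full twists in symmetric colors also appear in \cite{ALM}.

We need two lemmas. The first trades a cabled crossing for a bounded number of ordinary crossings. Let $\theta$ be the diagram on $V_n\otimes V_n$ with four clasps and a single positive crossing between the two innermost strands.

\begin{lemma}\label{lem:theta}
Let $\Gamma'$ be obtained from a closed diagram $\Gamma$ by replacing a clasped crossing $\sigma_{n,n}$ with $\theta^j$, where $j\le n$. Then $\nu(\|\Gamma\|-\|\Gamma'\|)\ge2j$.
\end{lemma}

\begin{proof}
The complement of the crossing in the sphere is a diagram in $\operatorname{End}(V_n\otimes V_n)$. Say it has $c'$ crossings and $s'$ closed Seifert circles, and let $Y$ be this diagram multiplied by $q^{c'}\lambda^{-s'}$. Its Seifert arcs are $2n$ parallel strands. So Lemma \ref{lem:morton} gives $\lambda^{-2n}\tr(Y^p)\in R$ for every $p\ge0$.

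Let $y_i$ be the eigenvalue of $Y$ on $V_{(2n-i,i)}$, so that $\tr(Y^p)=\sum_i\Delta_{(2n-i,i)}y_i^p$. No nonempty sum of these dimensions vanishes, since they are positive for $a=q^2$ and $q>0$. Collect equal eigenvalues and invert a Vandermonde matrix. This expresses $y_i^p$ as a linear combination of $\tr(Y^p),\dots,\tr(Y^{p+n})$ with coefficients independent of $p$. Hence $\nu(y_i^p)$ is bounded below in $p$, and so $\nu(y_i)\ge0$.

By Lemma \ref{lem:X}, the element $q\theta=1-qW_1$ acts on the $i$th summand by
\[
\theta_i=1-\frac{(1-q^{2i})(1-q^{2(2n-i+1)})}{(1-q^{2n})^2}.
\]
By \eqref{eq:eig},
\[
\|\Gamma\|-\|\Gamma'\|=\sum_{i=0}^n\lambda^{-2n}\Delta_{(2n-i,i)}\,y_i\left((-1)^iq^{i(2n-i+1)}-\theta_i^j\right).
\]
The last factor vanishes for $i=0$ and is divisible by $q^{2j}$ for $i\ge1$. Finally, $\lambda^{-2n}\Delta_{(2n-i,i)}\in R$ by \eqref{eq:dim}.
\end{proof}

\begin{lemma}\label{lem:rational}
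Fix a system of $s$ disjoint oriented circles colored by $V_n$, and insert between them fixed elements of the forms $X_k$ and $\theta^j$. For large $n$, the value of this diagram is $\Delta_n^s\,\varphi(q^n)$, for a rational function $\varphi$ over $\Q(a,q)$.
\end{lemma}

\begin{proof}
Regard each circle as a thick strand of color $n+O(1)$. A bounded number of thin strands, its legs, split off from it or merge into it. We remove the thick circles one at a time, innermost first.

A clasp absorbs crossings. So, at the cost of a factor $q^{\pm n+O(1)}$, a leg on the inner side can be reattached on the outer side, passing over the thick strand. Once this is done for all legs, the thick circle passes under everything it meets. We may then shrink it to a small circle with empty interior, dragging its legs along.

Cut the circle at a point of color $n$. Suppose a merge is immediately followed by a split. The recursion in \eqref{eq:clasp} replaces this pair by a term with neither and a term in which the split comes first. The coefficients are rational in $q^n$. After a bounded number of such steps, each term has $r$ splits followed by $r$ merges, with $r$ bounded. The remaining $n-r$ strands close up and give $(\Delta_n/\Delta_r)f_r$. Thus the thick circle is replaced by $\Delta_n$ times a combination of fixed thin diagrams, with coefficients rational in $q^n$.
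\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:network}]
Let $D_0$ have $c$ crossings and $s$ Seifert circles. For a vector $\kk=(k_b)$ indexed by the discs, let $\Gamma_n(\kk)$ be the clasped $n$-cable of $D_0$ with $X_{k_b}$ in the disc $b$. Put $g_n(\kk)=q^{cn^2}\lambda^{-ns}\langle\Gamma_n(\kk)\rangle$ and $|\kk|=\sum k_b$. With $c^b_{n,k}$ the coefficients of the inserted tangles,
\begin{equation}\label{eq:sum}
S^n_L\doteq H_n:=\frac{(q^2)_n}{(a^2)_n}\sum_{\kk}\Big(\prod_bc^b_{n,k_b}\Big)(q\mu)^{|\kk|}g_n(\kk).
\end{equation}
The factor in front has valuation $0$, converges, and is $\equiv1$.

Say $\Gamma_n(\kk)$ has $ns+\delta$ Seifert circles. It arises from $\Gamma_n(0)$ by $|\kk|$ saddle moves, each changing the number of circles by one. Perform first the moves in a disc where $k_b$ is largest. Each of these merges two circles, because the disc joins different Seifert circles of $D_0$. Hence
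\[
-|\kk|\le\delta\le|\kk|-2\max k_b .
\]
By Lemma \ref{lem:morton},
\[
(q\mu)^{|\kk|}g_n(\kk)\in(q\mu)^{|\kk|}\lambda^\delta R=q^{|\kk|-\delta}\mu^{|\kk|+\delta}R .
\]
Since $\nu(\mu)\ge0$, this has valuation at least $2\max k_b$. So the sum \eqref{eq:sum} converges uniformly in $n$, and $H_n\equiv g_n(0)\equiv1$.

It remains to show that $g_n(\kk)$ converges for fixed $\kk$. Replace every cabled crossing by $\theta^j$, and let $g^{j}_n(\kk)$ be the value of the new diagram multiplied by $q^{cj}\lambda^{-ns}$. Lemma \ref{lem:theta} gives $\nu(g_n(\kk)-g_n^j(\kk))\ge2j-|\kk|$ for $n\ge j$. So it suffices to treat $g_n^j(\kk)$ for fixed $j$. By Lemma \ref{lem:rational}, for large $n$ it equals $((a^2)_n/(q^2)_n)^s\varphi(q^n)$ with $\varphi$ rational. By Lemma \ref{lem:morton}, its valuation is at least $-|\kk|$ for all $n$. Therefore $\varphi$ has no pole at $0$, and $\varphi(q^n)$ converges to $\varphi(0)$.
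\end{proof}

\section{Alternating Algebraic Tangles are Stable}\label{sec:stable}

\begin{theorem}\label{thm:stable}
Every oriented alternating algebraic tangle is stable.
\end{theorem}

\begin{proof}
The generating crossing is either positive of type UP or negative of type RI. By \eqref{eq:cross}, its coefficients are, respectively,
\begin{equation}\label{eq:base}
c_{n,k}=(-1)^kq^{k^2-k}\mu^{-k}\binom nk_+,\qquad c_{n,k}=(-1)^kq^{k^2-k}\binom nk_+ .
\end{equation}
Both satisfy Definition \ref{def:stable}. We show that stability is preserved by $\cdot$ and $*$.

Call a factor \emph{tame} if it is a product of a bounded number of terms $(a^2q^{2i})_p$ with $i\ge-2$ and $(q^2)_p^{\pm1}$, where each of $i$ and $p$ either is independent of $n$ or tends to infinity with $n$. A tame factor has $\nu_2\ge0$, has $\nu_0$ bounded below by a constant, and converges when the indices other than $n$ are fixed.

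Put $d=k+l-m$. By \eqref{eq:binom},
\begin{equation}\label{eq:C}
C^m_{kl}=q^{2(k-m)(l-m)}\lambda^{d}\,\frac{\binom nm_+^2\binom mk_+\binom ml_+}{\binom nk_+^2\binom nl_+^2}\,\frac{(a^2q^{2(2n-k-l)})_d}{(q^2)_d}.
\end{equation}
The rules for $*$ are those of Proposition \ref{prop:rules} after a quarter turn. They involve $C^{n-m}_{n-k,n-l}$ with $m\le\min(k,l)$, which is $q^{2(k-m)(l-m)}\lambda^{n-d}$ times a tame factor. By \eqref{eq:eta}, $\eta_p/\eta_{p'}$ is $\mu^{p-p'}$ times a tame factor when $p\ge p'$, and $\zeta_r$ is $(q\mu)^r$ times a tame factor.

Now use $\lambda=\mu/q$. Every structure constant for the rescaled elements is the product of $q^{2(k-m)(l-m)}$, a tame factor, and the monomial in the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c||c|c|c}
\text{product}&\text{term}&\text{monomial}&\text{product}&\text{term}&\text{monomial}\\ \hline
\tilde X_k\cdot\tilde X_l&\tilde X_m&\mu^{2d}&\tilde X_k*\tilde X_l&\tilde X_m&\lambda^nq^{2d}\\
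\tilde W_k\cdot\tilde W_l&\tilde W_m&\mu^{d}&\tilde Z_k*\tilde Z_l&\tilde Z_m&q^{-n}q^{2d}\\
\tilde Z_k\cdot\tilde X_l&\tilde Z_m&\mu^{2l}&\tilde W_k*\tilde X_l&\tilde W_m&\lambda^nq^{2d}\mu^{k-m}\\
\tilde Z_k\cdot\tilde Z_l&\tilde X_{m+r}&1&\tilde W_k*\tilde W_l&\tilde X_{m-r}&\lambda^nq^{2d}\mu^{k+l-2m}(q\mu)^{2r}
\end{array}
\]
Up to the order of the factors, these are all the ways in which orientations can match. Absorb $\lambda^n$ or $q^{-n}$ into the normalization. All remaining exponents of $q$ and $\mu$ are nonnegative, so the bounds on $\nu_0$ and $\nu_2$ are preserved.

On the left of the table we have $k,l\le m$. So each new coefficient is a fixed finite sum of convergent terms, and the new $c_{n,0}$ is the product of the old ones. On the right we have $d\ge\max(k,l)$, so the factor $q^{2d}$ makes the sums converge uniformly in $n$. There only the term $k=l=m=0$ survives modulo $\equiv$. Its tame factor is $(a^2)_n/(q^2)_n$, or its value at $a=q^2$, and both are $\equiv1$.
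\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorems \ref{thm:network} and \ref{thm:stable} give a convergent sequence $H_n\doteq S^n_L$ with $H_n\equiv1$. Convergence for $\nu_0$ gives a limit $\Psi_L\in\Z[a^{\pm1}]((q))$. It is nonzero, since the coefficient of $a^0q^0$ is $1$. Convergence for $\nu_2$ means convergence in $\Z[\mu^{\pm1}][[q]]$. So we may set $\mu=1$, and we obtain the tail of the colored Jones polynomial.

Positive diagrams are of class $\A$, with no discs. An oriented tangle that can be closed has type OP or UP. The closure of an alternating algebraic tangle of type OP is of class $\A$, with $D_0$ two circles.

An alternating algebraic tangle of type UP is a positive crossing, a stack of two UP tangles, or a UP tangle glued beside an OP tangle. By induction, it is obtained from a positive tangle by inserting OP tangles between different components of the Seifert smoothing, which consists of two vertical arcs and some circles. The two arcs close up to different circles, so the closure is of class $\A$.
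\end{proof}

The proof of Theorem \ref{thm:stable} also computes the limits $c_k=\lim_nc_{n,k}$. One starts from \eqref{eq:base} and applies Proposition \ref{prop:rules} and its rotations, letting $n\to\infty$ in each tame factor.

\begin{corollary}\label{cor:formula}
Let $L$ be the closure of an alternating algebraic tangle with limiting coefficients $c_k$. Then
\[
\Psi_L=\sum_{k\ge0}c_k\,\omega_k\,q^{2k}\frac{(a^2q^{2k})_\infty}{(q^{2k+2})_\infty},
\]
where $\omega_k=1$ for type OP and $\omega_k=\eta_k$ for type UP.
\end{corollary}

\begin{proof}
Closing the outer $n-k$ strands on each side gives $\tr X_k=\Delta_n^2/\Delta_k$. The same step and \eqref{eq:GF} give $\tr W_k=\eta_k\Delta_n^2/\Delta_k$. Multiply by $c_{n,k}(q\mu)^k$, divide by $\lambda^n\Delta_n$, and sum over $k$. The factor $q^{2k}$ allows us to pass to the limit termwise.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Twist Regions}

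Let $\rho_p$ be the RI tangle made of $p\ge2$ negative crossings side by side. By \eqref{eq:base} and the rule for $\tilde Z_k*\tilde Z_l$, its coefficients $c_{n,k}$ lie in $\Z[[q]]$. Since $d\ge m$ in that rule, $c_{n,k}$ is divisible by $q$ for $k\ge1$.

We write $\varepsilon$ for any quantity, varying from one occurrence to the next, such that
\[
\nu_0(\varepsilon)\ge-C,\qquad\nu_2(\varepsilon-1)>0,\qquad\nu_3(\varepsilon-1)>0,
\]
with $C$ independent of $n$ and of all indices. From \eqref{eq:binom}, \eqref{eq:eta} and \eqref{eq:dim}, for $k\le n-j$,
\[
d_j=\lambda^{2j}\varepsilon,\qquad\Delta_n^{-1}=\lambda^{-n}\varepsilon,\qquad x_k(j)=\lambda^k\varepsilon,\qquad\eta_{n-k}/\eta_j=\mu^{n-k-j}\varepsilon .
\]
For $k>n-j$ we have $x_k(j)=0$. By Lemma \ref{lem:Z} and $q\lambda=\mu$, the normalized tangle $\rho_p$ acts on $U_j$ as
\begin{equation}\label{eq:rho}
\sum_{k\le n-j}c_{n,k}\,q^k\lambda^k\mu^{n-k-j}\varepsilon\,\iota_j=\mu^{n-j}\varepsilon\,\iota_j .
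\end{equation}

\subsection{Adequate Knots without Tails}

\begin{proof}[Proof of Theorem \ref{thm:no}]
In the Seifert state, each crossing joins two different circles. In the opposite state, each crossing touches a small circle inside its own twist region, because $p_i\ge2$, and it touches that circle only once. So the diagram is adequate.

Let $T=\rho_{p_1}\cdot\rho_{p_3}$ and $T'=\rho_{p_2}\cdot\rho_{p_4}$, both of type OP. The link $L$ is the closure of $T$ stacked with the quarter turn of $T'$. Indeed, $T$ consists of the two $\sigma_1$ regions with the first Seifert circle, and $T'$ consists of the two $\sigma_2$ regions with the third.

By \eqref{eq:rho}, $T$ acts on $U_j$ by $\mu^{2(n-j)}\varepsilon$. Write $T'_n\doteq\sum_lc'_{n,l}\tilde X_l$. Modulo $\equiv$, only the product $\tilde Z_0\cdot\tilde Z_0=\sum_l\zeta_lX_l$ contributes. Hence
\[
c'_{n,0}\equiv1,\qquad c'_{n,l}\equiv\frac{(a^2q^{-4})_l}{(q^2)_l}\equiv1-a^2q^{-4}\quad(l\ge1).
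\]
The quarter turn of $T'$ acts on $U_j$ by
\[
\sum_{l=j}^nc'_{n,l}(q\mu)^lx_{n-l}(j)=\lambda^nq^{2j}\sum_{l=j}^nc'_{n,l}\,q^{2(l-j)}\varepsilon .
\]
Multiply the two eigenvalues by $d_j/\Delta_n$ and sum over $j$. The monomial $\lambda^{2j}\mu^{2(n-j)}q^{2j}=\mu^{2n}$ does not depend on $j$, so
\[
S^n_L\doteq H_n=\sum_{0\le j\le l\le n}c'_{n,l}\,q^{2(l-j)}\varepsilon\equiv1+n(1-a^2q^{-4}).
\]
Thus $H_n$ contains the terms $n+1$ and $-n\,a^2q^{-4}$. Since $T'$ is stable, $\nu_0(H_n)$ is bounded below. So both terms lie within a bounded distance of the lowest power of $q$ in $H_n$.

If the normalized polynomials stabilized along some subsequence, their terms in this range of $q$-degrees would eventually be constant. The ratio $(n+1)/n$ would then take only finitely many values on that subsequence, which is absurd.
\end{proof}

\subsection{Pretzel Knots}

\begin{proof}[Proof of Theorem \ref{thm:pretzel}]
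The knot $K$ is the closure of $\rho_{p_1}\cdot\rho_{p_2}\cdot\rho_{p_3}\cdot\rho_{p_4}$, so it has a tail by Theorem \ref{thm:main}. By \eqref{eq:rho}, with $i=n-j$,
\[
S^n_K\doteq\Delta_n^{-1}\sum_{j=0}^nd_j\,\mu^{4(n-j)}\varepsilon\doteq H_n:=\sum_{i=0}^n(q^6a^{-2})^i\varepsilon .
\]
We have $H_n\equiv1$, so this is the convergent normalization. Since $\nu_3(q^6a^{-2})=0$, the difference $H_n-\sum_{i\le n}(q^6a^{-2})^i$ has positive $\nu_3$. Setting $a=q^3$ gives $H_n=n+1+O(q)$.

It also follows that $\Psi_K$ contains $q^{6i}a^{-2i}$ with coefficient $1$ for every $i\ge0$. For a knot of class $\mathcal Q$, however, the order in $q$ of the coefficient of $a^m$ in the tail grows at least quadratically in $|m|$, by \cite[Proposition 4.8]{BGHPZ} and its proof. By the dictionary in Section \ref{sec:tails}, $-K$ is not of class $\mathcal Q$.
\end{proof}

\subsection{Alternating 3-Braids}

The only prime alternating knots with at most eight crossings not covered by Theorem \ref{thm:main}(1) are $8_{16}$, $8_{17}$ and $8_{18}$. They and their mirrors fall under the following result.

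\begin{proposition}\label{prop:3braid}
Let $L$ be the closure of a word in $\sigma_1$ and $\sigma_2^{-1}$ in which $\sigma_1$ occurs and $\sigma_2^{-1}$ occurs at least twice. Let $\Phi_L(q)$ be its colored Jones tail. Then $L$ has a tail, and
\[
\Psi_L=\frac{(a^2q^{-2})_\infty}{(q^2)_\infty}\,\Phi_L(q).
\]
\end{proposition}

\begin{proof}
Multiply the cabled positive crossings by $q^{n^2}$ and the negative ones by $q^n$. By \eqref{eq:eig}, their eigenvalues become $\pm q^{i(2n-i+1)}$ and $\pm q^{(n-i)(n-i+1)}$. Then
\[
S^n_L\doteq H_n:=\sum_\pi\frac{\Delta_\pi\tau_\pi}{\lambda^{2n}q^{2n}\Delta_n}.
\]
Here $\pi=(\pi_1,\pi_2,\pi_3)$ runs over partitions of $3n$, and $\tau_\pi\in\Q(q)$ is the trace of the braid on the multiplicity space of $V_\pi$ in $V_n^{\otimes3}$.

On this space only the eigenvalues with $\pi_3\le i\le\pi_2$ occur. For real $0<q<1$ the crossings act by self-adjoint operators, by Young's orthogonal form. Bounding the trace by operator norms shows that $\tau_\pi$ has order at least $m(m+1)$, where $m=\max(0,n-\pi_2)$. The bound improves by $2n$ if $\pi_3>0$. By \eqref{eq:dim}, the term indexed by $\pi$ therefore has
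\[
\nu_0\ge2(\pi_2-n)+m(m+1)-C,
\]
with the same improvement if $\pi_3>0$. The same estimate holds at $a=q^2$.

So, modulo a fixed power of $q$ and for large $n$, only terms with $\pi_3=0$ and $\pi_2-n$ bounded contribute. For these, \eqref{eq:dim} shows that the ratio of the term to its value at $a=q^2$ tends to $(a^2q^{-2})_\infty/(q^2)_\infty$.

Finally, the diagram is adequate for the state that smooths positive crossings along the orientation and negative crossings against it. This state has one more circle than there are negative crossings. Hence $H_n(q^2,q)$ has lowest term $\pm1$, and up to this sign it converges to $\Phi_L$ by \cite{Ar}.
\end{proof}

\section{Questions}\label{sec:q}

Theorem \ref{thm:no} rules out an existence theorem for adequate links, but its diagrams are not alternating. The following remains open.

\begin{question}
Does every alternating link have a HOMFLY-PT tail?
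\end{question}

Theorem \ref{thm:main} allows positive crossings in any planar arrangement, but confines negative crossings to algebraic tangles. Removing this restriction seems to require a version of Lemma \ref{lem:morton} that is sharp for cabled negative crossings. We have also made no attempt to find the rate of convergence.

\begin{question}
For a link of class $\A$, is $\nu_0(H_n-\Psi_L)\ge2n-C$ for some constant $C$?
\end{question}

\end{document}
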